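\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\Tube}{\mathcal{S}}
\newcommand{\negl}{\varepsilon_*}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Counting correlation-immune boolean functions\\ of order up to nearly $n/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

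\begin{document}
\maketitle

\begin{abstract}
A boolean function of $n$ variables is \emph{correlation-immune} of
order $k$ if fixing any $k$ of its arguments leaves the proportion of
ones among its values unchanged. It is \emph{resilient} if that
proportion is $\frac12$. Together with a prescribed weight, this imposes
$M=\sum_{j\le k}\binom nj$ linear constraints. The asymptotic number of
such functions was known when the numbers of ones and of zeros both
exceed a large power of $M$, which confines $k$ to a small multiple
of~$n$.

We obtain an asymptotic formula whenever both numbers are at least
$2M(\log M)^{20}$. This is best possible apart from the power of the
logarithm. In particular, we count the resilient functions and the
correlation-immune functions for all $k\le n/2-\sqrt{10n\log n}$, and
find that Denisov's formula holds in this range if and only if
$M=o(2^{n/2})$. We also show that the binary logarithm of either number
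falls from $(1-o(1))2^n$ to $o(2^n)$ at
$k=n/2-(\frac12+o(1))\sqrt{n\log n}$. For $k=2$, the method counts the
$m\times t$ partial Hadamard matrices when $t\ge m^{2+\varepsilon}$.
\end{abstract}

\section{Introduction}\label{s:intro}

Take integers $n,k,q$ with $1\le k\le n$ and $0\le q\le 2^{n-k}$. We
write $N(n,k,q)$ for the number of boolean functions of $n$ variables
that take the value 1 exactly $q$ times on every subcube obtained by
fixing $k$ arguments. These are the \emph{correlation-immune functions}
of order $k$ and weight $2^kq$. Their supports are the binary orthogonal
arrays of strength $k$ with $2^kq$ distinct, unordered rows. Put
$N(n,k)=\sum_qN(n,k,q)$, and let $N^*(n,k)=N(n,k,2^{n-k-1})$ be the
number of \emph{resilient} functions. Define
\[
 M=\sum_{j=0}^k\binom nj,\quad Q=\sum_{j=1}^kj\binom nj,\quad
 \lambda=2^{k-n}q,\quad A=\lambda(1-\lambda),\quad t=2^nA,
\]
and
\[
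 N_0(n,k,q)=2^Q\bigl(\lambda^\lambda(1-\lambda)^{1-\lambda}\bigr)^{-2^n}
 (2\pi t)^{-M/2}.
\]

For constant $k$, Denisov \cite{Denisov} proved that
\begin{equation}\label{denisov}
 N(n,k)\sim 2^{2^n+Q-k}(2^{n-1}\pi)^{-(M-1)/2}.
\end{equation}
Canfield, Gao, Greenhill, McKay and Robinson \cite{CGGMR} showed that
$N(n,k,q)\sim N_0(n,k,q)$ when $t/(2^{6k}n^{6k+3}M^3)\to\infty$, and
deduced \eqref{denisov} for $k$ up to a constant multiple of $n/\log n$.
Pankov \cite{Pankov} obtained estimates for vector-valued functions with
$k=O(n/\log n)$. The widest range we know of is the following consequence
of a general theorem on regular structures.

\begin{theorem}[Kuperberg, Lovett and Peled {\cite[Theorem 1.2]{KLP}}]
There is an absolute constant $C$ such that $N(n,k,q)\sim N_0(n,k,q)$
whenever $n\to\infty$ and $t\ge(Cn/k)^{Ck}$.
\end{theorem}

This allows $k\le cn$ for some unspecified small $c>0$. For resilient
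functions of order about $n/2$, Potapov \cite{Potapov} gave a lower bound
whose logarithm is $2^{n/2+o(n)}$.

We will replace the large power of $M$ in these results by $M$ times a
power of $\log M$. In this range $N_0$ needs a correction factor, which we
now describe. Let $\I_k$ be the family of subsets of $\{1,\dots,n\}$ of
size at most $k$, and define
\[
 \varphi(z)=(1-\lambda)e^{-i\lambda z}+\lambda e^{i(1-\lambda)z},\qquad
 u(z)=\frac{\log\varphi(z)}A+\frac{z^2}2=\sum_{p\ge3}u_pz^p .
\]
Consider $m$ vertices carrying $p_1,\dots,p_m$ labelled half-edges, and a
pairing $\mathcal P$ of the half-edges. Let $f(\mathcal P)$ be the number
of ways to assign a member of $\I_k$ to each pair so that, at every
vertex, the sets on the half-edges have empty symmetric difference.
Define
\begin{equation}\label{cj}
 c_j=\sum_{m=1}^{2j}\frac1{m!}
 \sum_{\substack{p_1,\dots,p_m\ge3\\ p_1+\dots+p_m=2m+2j}}
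 u_{p_1}\cdots u_{p_m}\sum_{\mathcal P}f(\mathcal P),
\end{equation}
where $\mathcal P$ runs over the pairings that give a connected
multigraph. For example, $u_3=-i(1-2\lambda)/6$ and $u_4=(1-6A)/24$, so
\begin{equation}\label{c1}
 c_1=3u_4M^2+\tfrac12u_3^2(9M^2+6T)=-\tfrac14AM^2-\tfrac1{12}(1-4A)T,
\end{equation}
where $T$ counts the pairs $(S,S')\in\I_k^2$ with
$S\mathbin\triangle S'\in\I_k$. Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Suppose
that $n\to\infty$ and
\begin{equation}\label{hyp}
 t\ge M(\log M)^{20}.
\end{equation}
Then, uniformly for integers $J$ with $1\le J\le\log t$,
\begin{equation}\label{answer}
 N(n,k,q)=N_0(n,k,q)\exp\biggl(\,\sum_{j=1}^{J-1}\frac{c_j}{t^j}
 +O\Bigl(M\Bigl(\frac{CJM}t\Bigr)^{J}\Bigr)\biggr).
\end{equation}
\end{theorem}

\begin{remark}
The error term is $o(1)$ for $J=\lfloor\log t\rfloor$. If
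$t\ge M^{1+\varepsilon}$ then any fixed $J>1/\varepsilon$ suffices, and if
$t/M^2\to\infty$ then $N(n,k,q)\sim N_0(n,k,q)$.
\end{remark}

\begin{remark}\label{sharp}
The exponent $20$ cannot be replaced by any number less than $\frac12$.
Take $\lambda=\frac12$ and $k=\lfloor n/2-\theta\sqrt{n\log n}\rfloor$
with $0<\theta<\frac12$. Then $t=M(\log M)^{2\theta^2+o(1)}$ and
\begin{equation}\label{identity}
 \frac{nM}2-Q=\frac n2\binom{n-1}k=2^n\,n^{1/2-2\theta^2+o(1)}.
\end{equation}
So the right side of \eqref{answer} with $J=1$ tends to zero, although
the parity function is counted on the left.
\end{remark}

\begin{corollary}\label{resilient}
If\/ $1\le k\le n/2-\sqrt{10n\log n}$ then, with $c_j$ evaluated at
$\lambda=\frac12$,
\[
 N^*(n,k)\sim2^{2^n+Q}(2^{n-1}\pi)^{-M/2}
 \exp\biggl(\,\sum_{1\le j<n/2}c_j\,2^{-j(n-2)}\biggr).
\]
The sum in the exponent equals $-2^{-n-2}M^2\bigl(1+O(2^{-n}M)\bigr)$.
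\end{corollary}

\begin{corollary}\label{all}
If\/ $1\le k\le n/2-\sqrt{10n\log n}$ then
$N(n,k)\sim2^{-k}(2^{n-1}\pi)^{1/2}N^*(n,k)$. Hence \eqref{denisov} holds
in this range if and only if $M=o(2^{n/2})$.
\end{corollary}

Thus Denisov's formula stops being correct when $k/n$ is about $0.110$,
where the binary entropy function equals $\frac12$. For the logarithm of
the count, we can find the best constant in place of $\sqrt{10}$.

\begin{theorem}\label{threshold}
Let $k=\lfloor n/2-\theta\sqrt{n\log n}\rfloor$ with $\theta$ fixed. Then
$2^{-n}\log_2N(n,k)$ and $2^{-n}\log_2N^*(n,k)$ both tend to $1$ if
$\theta>\frac12$, and both tend to $0$ if $\theta<\frac12$.
\end{theorem}

As in \cite{CGGMR,KLP}, we start from an integral over a torus, given in
Section~\ref{s:integral}. There are two new difficulties. First, a
pointwise bound on the integrand no longer disposes of the region far
from its maximum. In Sections~\ref{s:lattices} and~\ref{s:domain} we
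unfold the torus into copies of $\R^M$, called sheets, and count them
using the reverse Minkowski theorem of Regev and Stephens-Davidowitz
\cite{RS}. Second, for $\lambda\ne\frac12$ the integrand oscillates
strongly. Cumulant expansions like \eqref{answer} have been proved for
real integrands by Isaev, McKay and Zhang \cite{IMZ} and by Katsevich and
Katsevich \cite{KK}. To handle the oscillation, we construct in
Section~\ref{s:contour} a random contour on which the phase is almost
constant. It is a complex version of the optimal drift of F\"ollmer
\cite{Follmer} and of Bou\'e and Dupuis \cite{BD}.

The sheets are estimated in Sections~\ref{s:off} and~\ref{s:on}.
Section~\ref{s:proofs} proves Theorem~\ref{main} and its corollaries, and
Section~\ref{s:threshold} proves Theorem~\ref{threshold}. Partial
Hadamard matrices are treated in Section~\ref{s:k2}.

\section{The count as an integral over a torus}\label{s:integral}

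Until the end of the proof of Theorem~\ref{main}, we assume that
\eqref{hyp} holds and $n$ is large. Put $L=\log t$ and $\rho=M/t$. Since
$t/(\log t)^{20}$ is increasing for large $t$, we have
\[
 \rho\le2L^{-20}.
\]
The letters $c$ and $C$ denote positive absolute constants that may
change from line to line. A quantity is \emph{negligible}, and is written
$\negl$, if it is $O(e^{-cL^3})$. This property survives multiplication
by a fixed power of $t$ and raising to a fixed positive power. We write
$d(a)$ for the distance from $a\in\R$ to $2\pi\Z$, and $a_+=\max(a,0)$.

Let $\Omega=\{\pm1\}^n$, a group under coordinatewise multiplication. For
functions on $\Omega$, let $\av w$ be the average of $w$, and put
$w\cdot w'=\av{ww'}$ and $\|w\|^2=\av{|w|^2}$. The \emph{translates} of
$w$ are the functions $w^y(x)=w(xy)$. Let $V$ be the real span of the
orthonormal characters $x_S=\prod_{j\in S}x_j$ with $S\in\I_k$, and let
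$V_\C$ be its complexification. Then $|z(x)|\le M^{1/2}\|z\|$ for
$z\in V_\C$.

The \emph{ball} is the set of the $M$ points with at most $k$ coordinates
equal to $+1$. The values on the ball of the subcube indicators
$\prod_{j\in S}(1+x_j)/2$, $S\in\I_k$, form a unitriangular matrix. Hence
these indicators are a basis of the lattice $V_\Z=V\cap\Z^\Omega$, and
$\det V_\Z=2^{-Q}$. An element of the torus $\T=V/2\pi V_\Z$ is a
function from $\Omega$ to $\R/2\pi\Z$, and is determined by its values on
the ball. Define
\[
 G(z)=\prod_{x\in\Omega}\varphi(z(x))\qquad(z\in V_\C).
\]

\begin{lemma}\label{integral}
The function $G$ is periodic with respect to $2\pi V_\Z$, and
\[
 N(n,k,q)=N_0(n,k,q)\,(t/2\pi)^{M/2}\int_\T G .
\]
\end{lemma}

\begin{proof}
Let $g:\Omega\to\{0,1\}$ have independent values with mean $\lambda$.
Then $G(v)$ is the expectation of
$\exp\bigl(i\sum_x(g(x)-\lambda)v(x)\bigr)$. Since $\lambda2^{n-k}$ is an
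integer, this is a character of $\T$ for each $g$. The character is
trivial exactly when $g-\lambda\perp V$, that is, when $g$ is counted by
$N(n,k,q)$. Each such $g$ has probability
$(\lambda^\lambda(1-\lambda)^{1-\lambda})^{2^n}$, and $\T$ has volume
$(2\pi)^M2^{-Q}$.
\end{proof}

The function $\varphi$ is the characteristic function of a variable with
mean 0, variance $A$ and modulus at most 1. By Taylor's theorem,
\begin{equation}\label{phi1}
 1+|\varphi(z)-1|\le\exp\bigl(\tfrac12A|z|^2e^{|z|}\bigr)\qquad(z\in\C).
\end{equation}
Hence $u$ is holomorphic with $|u|\le C$ on the unit disc, and
$|u_p|\le C$. For real $a,b$ we have
$|\varphi(a+ib)|^2=\varphi(ib)^2-2Ae^{(2\lambda-1)b}(1-\cos a)$, so
\begin{equation}\label{phi2}
 A^{-1}\log|\varphi(a+ib)|\le
 \begin{cases}Cb^2-c\,d(a)^2&\text{if }|b|\le1,\\
 e^{2|b|}&\text{for all }b.\end{cases}
\end{equation}

\section{Lattices attached to the cube}\label{s:lattices}

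A \emph{quotient} of a lattice is its orthogonal projection along the
span of a sublattice, possibly the zero sublattice. Call a lattice
\emph{$\alpha$-dense} if each of its quotients $\Lambda$ has
$\det\Lambda\le\alpha^{\rank\Lambda}$. We need three standard facts from
the theory of stable lattices (see \cite{Grayson}).
\begin{enumerate}
\item[(D1)] If a lattice has no nonzero $\alpha$-dense sublattice, then
each sublattice $\Lambda$ has $\det\Lambda\ge\alpha^{\rank\Lambda}$.
Indeed, a counterexample of least rank would be $\alpha$-dense.
\item[(D2)] If a linear map of norm at most $b$ takes an $\alpha$-dense
lattice into a lattice, then the image is $b\alpha$-dense. Indeed, each
quotient of the image is the bijective image of a quotient under a map of
norm at most $b$.
\item[(D3)] A sum of $\alpha$-dense sublattices of a lattice is
$\alpha$-dense. This follows from (D2), since in any quotient
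$\det(\Lambda_1+\Lambda_2)$ is at most $\det\Lambda_1$ times the
determinant of the projection of $\Lambda_2$ along $\Lambda_1$.
\end{enumerate}
The reverse Minkowski theorem \cite[Theorem 1.2]{RS} states that, if all
sublattices of a lattice of rank $m$ have determinant at least 1, then
the sum of $\exp(-100\pi(\log m+2)^2|w|^2)$ over its vectors $w$ is at
most $\frac32$. By (D1), a lattice of rank $m$ with no nonzero
$\alpha$-dense sublattice therefore has at most
\begin{equation}\label{RM}
 \tfrac32\exp\bigl(100\pi(\log m+2)^2\alpha^{-2}y\bigr)
\end{equation}
vectors of squared length at most $y$.

A \emph{sample} is a finite list $R$ of points of $\Omega$, with
repetition allowed. Write $w_R\in\R^R$ for the restriction of $w$, and
$|w_R|$ for its usual Euclidean length. Let $\Lambda_R$ be the projection
of $\Z^R$ along $V_R=\{v_R:v\in V\}$. The restriction of $V_\Z$ is
generated by $M$ vectors of zeros and ones, so its determinant is at most
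$|R|^{M/2}$. Sublattices of $\Z^R$ have determinant at least 1, so
sublattices of $\Lambda_R$ have determinant at least $|R|^{-M/2}$. Thus
\begin{equation}\label{rankbound}
 \text{a $\tfrac12$-dense sublattice of $\Lambda_R$ has rank at most }
 M\log|R|.
\end{equation}

Call a Euclidean norm $\|\cdot\|_*$ on a subspace $V'\subseteq\R^\Omega$
\emph{dominant} if $\|w\|_*\ge\max_x|w(x)|$ and
$\|w\|_*\ge M^{1/2}\|w\|$ for all $w\in V'$. For example,
$M^{1/2}\|\cdot\|$ is dominant on $V$. If $\|\cdot\|_*$ is dominant and
$R$ consists of $s$ independent uniform points, then
\begin{equation}\label{chernoff}
 -\tfrac12\|w\|_*^2\le\frac Ms|w_R|^2-M\|w\|^2\le\|w\|_*^2
 \qquad\text{for all }w\in V',
\end{equation}
except with probability at most $2e^{-s/(8M)}\dim V'$. This follows from
the matrix Chernoff inequality \cite[Theorem 1.1]{Tropp}: if independent
positive semidefinite matrices of order $m$ and norm at most 1 have
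expected sum $bI$, then their sum lies between $\frac12bI$ and $2bI$
except with probability at most $2me^{-b/8}$. We apply it to the forms
$w(x)^2$, $x\in R$, together with deterministic forms adding up to
$(s/M)\|w\|_*^2-s\|w\|^2$.

Our aim is to find a small sample $R$ such that $\Lambda_R$ has no dense
sublattice. We begin with lattices that are invariant under translation.
The first lemma does not use~\eqref{hyp}.

\begin{lemma}\label{downset}
Let $\J$ be a family of subsets of $\{1,\dots,n\}$, and let $Z_\J$ be the
lattice of integer-valued functions in the span of $\{x_S:S\in\J\}$, with
the norm $\|\cdot\|$. There is a family $\U$, closed under taking
subsets, such that $|\U|=|\J|$ and
$\det Z_\J\ge\prod_{U\in\U}2^{-|U|}$. If $\J\supseteq\I_k$ then
$\U\supseteq\I_k$, and if $\J\cap\I_k=\emptyset$ then
$\U\subseteq\I_{n-k-1}$.
\end{lemma}

\begin{proof}
For each set $U$, define $e_U\in\Z^\J$ by $e_U(S)=1$ if $U\subseteq S$
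and $e_U(S)=0$ otherwise. These vectors generate $\Z^\J$. Order the sets
$U$ by size and then lexicographically. Let $\U$ consist of those $U$ for
which $e_U$ is not a combination of earlier vectors modulo~2. (These
index the standard monomials of $\J$ over $\mathbb F_2$.) Then
$|\U|=|\J|$. Multiplying a relation pointwise by $e_{\{j\}}$ shows that
the complement of $\U$ is closed under taking supersets.

If $\J\supseteq\I_k$, then the $e_U$ with $U\in\I_k$ are independent
modulo 2, by unitriangularity. If $\J\cap\I_k=\emptyset$, then the
indicators of $U\cap S=\emptyset$ with $U\in\I_{n-k-1}$ generate $\Z^\J$
for the same reason, and they are combinations of the $e_U$ with
$U\in\I_{n-k-1}$. This proves the two inclusions.

In Fourier coordinates, $Z_\J$ is dual to the lattice $Y$ generated by
the vectors $(x_S)_{S\in\J}$, $x\in\Omega$. If $x$ equals $-1$ exactly on
$U'$, then $x_S=\sum_{U\subseteq U'}(-2)^{|U|}e_U(S)$. So $Y$ is
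generated by the vectors $2^{|U|}e_U$, and its index in $\Z^\J$ is a
power of 2. The vectors with $U\in\U$ generate a sublattice whose index
is an odd multiple of $\prod_{U\in\U}2^{|U|}$. Hence the index of $Y$ is
at most that product.
\end{proof}

\begin{lemma}\label{invariant}
Let $\Lambda$ be a translation-invariant sublattice of $\Lambda_\Omega$
of rank $m\le ML^3$. Then $\det\Lambda\ge(3L^2)^{-m}$ with respect to the
norm $M^{1/2}\|\cdot\|$.
\end{lemma}

\begin{proof}
The span of $V$ and $\Lambda$ is invariant, so it is spanned by the
characters of a family $\J\supseteq\I_k$ of size $M+m$. Take $\U$ from
Lemma~\ref{downset}, and let $n_i$ be the number of its members of size
$i$. Choose the integer $\nu$ with $ML^4\le2^\nu<2ML^4$. Then
$|\U|\le2^\nu\le t$, so $\nu\le n$ and $\nu\le2L$. Put
$F_j=\sum_{i\ge j}(i-\nu/2)n_i$. As $\Lambda$ has finite index in
$Z_\J/V_\Z$,
\[
 \det\Lambda\ge M^{m/2}\prod_{U\in\U,\,|U|>k}2^{-|U|}
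 =(M2^{-\nu})^{m/2}\,2^{-F_{k+1}} .
\]
It therefore suffices to prove that $F_{k+1}\le m$.

By the edge-isoperimetric inequality \cite{Harper}, any $y$ vertices of a
cube span at most $\frac12y\log_2y$ edges. The members of $\U$ of size at
least $j$ span $\sum_{i>j}in_i$ edges, so $F_j\le jn_j$. For
$1\le j<\nu/2$ it follows that
\[
 F_{j+1}=F_j+(\nu/2-j)n_j\ge\frac\nu{2j}F_j .
\]
Let $j_0=\lceil\nu/2\rceil$. We have $k<j_0$, because
$\sum_{i\le k}\binom{\nu-1}i\le M<2^{\nu-2}$. Hence $F_{j_0}\le\nu m$.
Using $(2j/\nu)^2\le j/(\nu-j)$, we conclude that
\[
 F_{k+1}\le\nu m\prod_{j=k+1}^{j_0-1}\frac{2j}\nu
 \le\nu m\biggl(\binom{\nu-1}k\Big/\binom{\nu-1}{j_0-1}\biggr)^{1/2}
 \le\nu m\,(\nu M2^{1-\nu})^{1/2}\le m.\qedhere
\]
\end{proof}

\begin{lemma}\label{dominant}
Let $V\subseteq V'\subseteq\R^\Omega$ with $\dim V'\le t$, and give $V'$
a dominant norm. Then the lattice $(V'\cap\Z^\Omega)/V_\Z$ has no nonzero
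$L^{-3}$-dense sublattice.
\end{lemma}

\begin{proof}
Suppose that $\Lambda$ is one, and regard it as a subgroup of
$\Lambda_\Omega$. By (D2) and (D3), the sum of all its translates is
$L^{-3}$-dense for the norm $M^{1/2}\|\cdot\|$. By
Lemma~\ref{invariant}, this sum has rank greater than $ML^3$. Put
$s=\lceil ML^2\rceil$. Then some sum $\Lambda'$ of at most $s$ translates
of $\Lambda$ has rank at least $s$. An orthonormal basis $(w_i)$ of its
span has $\sum_iw_i(y)^2\ge s$ at some point $y$. So a multiple $w$ of
$\sum_iw_i(y)w_i$ satisfies $w(y)=1$ and $\|w\|^2\le1/s$.

Let $R=(y_1,\dots,y_s)$ be a random sample, and let $\Lambda''$ be the
image in $\Lambda_R$ of the sum of the translates of $\Lambda'$ by
$y_1y,\dots,y_sy$. The matrix $\bigl(w(y_iy_jy)\bigr)_{i,j}$ has trace
$s$, and the sum of the squares of its entries has expectation at most
$2s$. With probability at least $\frac12$ that sum is at most $4s$, and
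then the matrix has rank at least $s^2/(4s)$. In this case
$\rank\Lambda''\ge s/4-M$.

On the other hand, $\Lambda''$ is the sum of the images of at most $s^2$
translates of $\Lambda$. Each translating element $y'$ depends on only
one point of $R$. Apply \eqref{chernoff} to the other $s-1$ points. With
probability $1-o(1)$, all of the maps $w'\mapsto((w')^{y'})_R$ on $V'$
have norm at most $(2s/M+1)^{1/2}\le2L$. Then $\Lambda''$ is
$2L^{-2}$-dense, and \eqref{rankbound} gives $\rank\Lambda''\le ML$. This
is a contradiction.
\end{proof}

\begin{lemma}\label{goodsample}
There is a sample $R$ containing the ball such that $|R|\le2ML^2$,
$|v_R|^2\ge\frac14|R|\,\|v\|^2$ for all $v\in V$, and $\Lambda_R$ has no
nonzero $\frac12L^{-3}$-dense sublattice.
\end{lemma}

\begin{proof}
For a sample $R$, let $\Psi(R)$ be the minimum of
$\psi(Z)=2^{\rank Z}\det Z$ over all lattices $Z\subseteq\Z^R$ that
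contain the restriction of $V_\Z$. Then $1\le\Psi(R)\le(4|R|)^{M/2}$.
Start with the ball, and keep appending points as long as some point
multiplies $\Psi$ by more than $\frac43$. The bounds on $\Psi$ show that
this stops at a sample $R_0$ with $|R_0|\le4ML$. Let
$Z_0\subseteq\Z^{R_0}$ be the preimage of the sum of all $\frac14$-dense
sublattices of $\Lambda_{R_0}$.

Fix $x\in\Omega$. Let $Z_x$ attain the minimum for $R_0$ with $x$
appended, and let $Z$ be its projection to $\Z^{R_0}$. Thus
$\psi(Z_x)\le\frac43\Psi(R_0)\le\frac43\psi(Z)$. If the projection had a
kernel, we would have $\psi(Z_x)\ge2\psi(Z)$. So $Z_x$ is the graph of a
linear functional $\ell_x:Z\to\Z$, whose real extension satisfies
$\ell_x(v_{R_0})=v(x)$ for $v\in V$. Since
$\psi(Z_x)=(1+|\ell_x|^2)^{1/2}\psi(Z)$, we have $|\ell_x|\le1$ and
$\psi(Z)\le\frac43\Psi(R_0)$. Moreover $Z_0\subseteq Z$. Otherwise
$Z+Z_0$ either contains $Z$ with finite index at least 2, or has rank
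greater by some $m\ge1$ and determinant at most $4^{-m}\det Z$. In both
cases $\psi(Z+Z_0)\le\frac12\psi(Z)<\Psi(R_0)$, which is impossible.

Let $V'$ be the space of functions $x\mapsto\ell_x(z)$, where $z$ lies in
the span of $Z_0$. Let $R$ be any sample extending $R_0$, and let
$z\in\Z^R$ range over the preimage of a $\frac14$-dense sublattice of
$\Lambda_R$. By (D2), $z_{R_0}\in Z_0$. For each entry $x$ of $R$, the
functional $z\mapsto z(x)-\ell_x(z_{R_0})$ is integer-valued, has norm at
most 2, and vanishes on $V_R$. Its image is a $\frac12$-dense sublattice
of $\Z$, and so is zero. Hence $z$ is the restriction of a member of
$V'\cap\Z^\Omega$.

The case $R=R_0$ shows that $w(x)=\ell_x(w_{R_0})$ for all $w\in V'$.
Therefore $\|w\|_*^2=|w_{R_0}|^2+M\|w\|^2$ defines a dominant norm on
$V'$. Now form $R$ by appending $\lceil ML^2\rceil$ points that satisfy
\eqref{chernoff} both for this norm and for the norm $M^{1/2}\|\cdot\|$
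on $V$. The first two claims follow, and also
$|w_R|^2\ge\frac12\|w\|_*^2$ on $V'$. So the map $w_R\mapsto w$ would
carry a nonzero $\frac12L^{-3}$-dense sublattice of $\Lambda_R$ to a
sublattice forbidden by Lemma~\ref{dominant}.
\end{proof}

\section{Unfolding the domain of integration}\label{s:domain}

For $\eta\ge0$, let $\mathcal B_\eta=\{f\in\T:\|d(f)\|^2\le\eta\}$. We
first cover this set by a small number of Euclidean balls.

\begin{lemma}\label{cover}
There is a set $\Net_\eta\subseteq\mathcal B_\eta$ of size at most
$3\exp(CML^{10}\eta)$ such that each $f\in\mathcal B_\eta$ equals $f'+v$
for some $f'\in\Net_\eta$ and some $v\in V$ with $\|v\|^2\le32\eta$. If
$\eta\le1/(ML^9)$, we may take $\Net_\eta=\{0\}$.
\end{lemma}

\begin{proof}
Take $R$ from Lemma~\ref{goodsample}. For each $f\in\mathcal B_\eta$, at
least half of the points $y\in\Omega$ satisfy $|d(f^y)_R|^2\le2|R|\eta$.
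For such a $y$, lift $(f^y)_R$ to $r\in[-\pi,\pi]^R$ and project along
$V_R$. The result is a vector of $2\pi\Lambda_R$ of squared length at
most $2|R|\eta$. By \eqref{RM}, there are at most
$\frac32\exp(CML^{10}\eta)$ such vectors.

Suppose that $f$ and $f'$ give the same vector for the same $y$. Then
$r-r'=v_R$ for some $v\in V$ with $\|v\|^2\le32\eta$. Since $R$ contains
the ball, $f-f'=v^y$ in $\T$. Now consider a finite subset of
$\mathcal B_\eta$ in which no two elements differ by a vector of squared
norm at most $32\eta$. Some $y$ serves at least half of its elements, so
it has the size claimed. Take $\Net_\eta$ to be a maximal such subset.

If $\eta\le1/(ML^9)$ then $2|R|\eta\le4L^{-7}$, whereas nonzero vectors
of $\Lambda_R$ have length at least $\frac12L^{-3}$. So every $f$ gives
the same vector as $f'=0$.
\end{proof}

The next lemma is a sparsification statement, in the spirit of those for
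abelian Cayley graphs \cite{BKMT}. From now on, $s=\lceil ML^{11}\rceil$.
Note that $t/s\ge cL^9$.

\begin{lemma}\label{sparsify}
There is a sample $R$ of size $s$ such that, for all $v\in V$ and
$f\in\T$,
\[
 \tfrac12\|v\|^2\le|v_R|^2/s\le2\|v\|^2,\qquad
 |d(f)_R|^2/s\le C\|d(f)\|^2 .
\]
\end{lemma}

\begin{proof}
Choose $R$ at random. The first property holds with probability $1-o(1)$
by \eqref{chernoff}. Let $\eta=2^j/(ML^9)$ with $j\ge0$, and let
$f'\in\Net_\eta$. Since $d\le\pi$, we have
$\E\exp(|d(f')_R|^2)\le e^{Cs\eta}$. So $|d(f')_R|^2\le(C+1)s\eta$ except
with probability at most $e^{-s\eta}$. These probabilities have sum
$o(1)$ over all $j$ and $f'$.

Given $f$, apply Lemma~\ref{cover} with the least such
$\eta\ge\|d(f)\|^2$, or with $\eta=\|d(f)\|^2$ if this is below
$1/(ML^9)$. Then use $|d(f)_R|\le|d(f')_R|+|v_R|$.
\end{proof}

Fix this sample $R$. The pairs $(f,r)\in\T\times\R^R$ with
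$r\equiv f_R\pmod{2\pi}$ form a covering space of $\T$. Its components,
which we call \emph{sheets}, are the sets $\{(f+v,r+v_R):v\in V\}$, and
each is a copy of $V$. The \emph{principal} sheet is the one containing
$(0,0)$. The \emph{height} of a sheet is the minimum on it of
\[
 \mathcal E(f,r)=\|d(f)\|^2+|r|^2/s .
\]

\begin{lemma}\label{sheets}
Every non-principal sheet has height greater than $1/(3s)$. For
$\eta\ge1/(3s)$, at most $\exp(CLs\eta)$ sheets have height at most
$\eta$.
\end{lemma}

\begin{proof}
Suppose that $\mathcal E(f,r)\le\eta$, and write $f=f'+v$ as in
Lemma~\ref{cover}. The sheet of $(f,r)$ contains $(f',r')$, where
$r'=r-v_R$ satisfies $|r'|\le9(s\eta)^{1/2}$. If $\eta=1/(3s)$ then
$f'=0$ and $|r'|<2\pi$, so $r'=0$. In general, two choices of $r'$ for
the same $f'$ differ by $2\pi$ times an integer vector of squared length
at most $9s\eta$. There are at most $(2s+1)^{9s\eta}$ such vectors.
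\end{proof}

To divide the integral among the sheets we use the entire functions
\[
 \chi_{l,\beta}(z)=(\beta/2\pi)^{1/2}\int_{-l}^le^{-\beta(z-y)^2/2}\,dy .
\]
The Gaussian tail bound gives
\begin{equation}\label{chi}
 |\chi_{l,\beta}(a+ib)|\le e^{\beta(b^2-(|a|-l)_+^2)/2},\qquad
 |1-\chi_{l,\beta}(a+ib)|\le e^{\beta(b^2-(l-|a|)_+^2)/2}.
\end{equation}
Put $\chi=\chi_{\pi,t/s}$. On the real line, $\chi$ is positive and
$\sum_{j\in\Z}\chi(a+2\pi j)=1$. On each sheet choose a point $(f,r)$
attaining the height, and define
\[
 H(z)=G(f+z)\prod_{x\in R}\chi\bigl(r(x)+z(x)\bigr)\qquad(z\in V_\C).
\]
Then we have the absolutely convergent decomposition
\begin{equation}\label{unfold}
 \int_\T G=\sum_{\text{sheets}}\int_VH(v)\,dv .
\end{equation}

\section{A random contour}\label{s:contour}

Put $\delta=L^{-4}$ and $\sigma=\delta^2$. Multiplying $u$ by a smooth
cutoff, we obtain a function $u^*$ on $\C$ that equals $u$ for
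$|z|\le\delta$, vanishes for $|z|\ge2\delta$, and has real derivatives of
order $j$ bounded by $C\delta^{3-j}$ for $j=0,1,2$. Given a complex
parameter $\zeta$ with $|\zeta|\le3$, define
\[
 W(z)=\zeta\av{u^*(z)}\quad(z\in V_\C),\qquad
 \gamma(a+ib)=(\partial_a-i\partial_b)\Re\bigl(\zeta u^*(a+ib)\bigr).
\]
Then $\gamma$ is bounded and $C\delta$-Lipschitz, and $\gamma=\zeta u'$
on the disc $|z|\le\delta$. Also define
\[
 \K=\bigl\{z\in V_\C:\av{\exp(3L^3|z|^2/\sigma^2)}\le e^{L^3}\bigr\},
 \qquad \Tube=\{z\in V_\C:\Im z\in\K\}.
\]
Both sets are closed, convex and translation-invariant, and
$0\in\K\subseteq\Tube$. By the inequalities of Markov and Jensen,
\begin{equation}\label{inK}
 \av{\mathbf 1_{|z|>\sigma}}\le e^{-2L^3}\quad\text{and}\quad
 \av{\exp(3|z|^2/\sigma^2)}\le e\qquad(z\in\K).
\end{equation}
Let $(B_\tau)_{0\le\tau\le1}$ be a Brownian motion in $V$, scaled so that
$B_1$ has density $(t/2\pi)^{M/2}e^{-t\|v\|^2/2}$.

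\begin{lemma}\label{contour}
For each $\zeta$ there are a random element $X$ of $\Tube$, a real random
variable $\Theta$ and a complex constant $\mu(\zeta)$ with the following
properties.
\begin{enumerate}
\item[(a)] If $l:V_\C\to\R$ is $1$-Lipschitz, then
$\Pr(|l(X)-\E\,l(X)|>y)\le Ce^{-cty^2}$. If $\mathcal A\subseteq V_\C$ is
closed and $\Pr(X\in\mathcal A)\ge\frac12$, then there is a random
variable $D\ge0$, vanishing when $X\in\mathcal A$, such that
$\Pr(D>y)\le e^{-y^2/2}$ and
\[
 X=z_0+y_1+iy_2,\qquad t\|y_1\|^2\le(1+C\delta)D^2,\qquad
 t\|y_2\|^2\le C\delta^2D^2
\]
for some $z_0\in\mathcal A$ and $y_1,y_2\in V$.
\item[(b)] For every $x\in\Omega$, we have $\E\exp(c|X(x)|^2/\rho)\le C$
and $\Re\E\bigl(\gamma(X(x))-X(x)\bigr)=0$. Also $\Pr(X\notin\K)$ is
negligible.
\item[(c)] $\E\,\Theta^2$ is negligible. Suppose that $F$ is entire on
$V_\C$, and that $F(a+ib)e^{-3t\|a\|^2/8}$ is bounded for $a\in V$
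whenever $b$ is confined to a bounded subset of $V$. Then
\[
 \E F(B_1)=e^{\mu(\zeta)}\,\E\bigl[F(X)e^{-tW(X)+i\Theta}\bigr].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma(z)$ be the orthogonal projection to $V_\C$ of the function
$x\mapsto\gamma(z(x))$. Then $\Gamma$ is bounded and $C\delta$-Lipschitz,
and $\Gamma(0)=0$. The real derivative $W'$ of $W$ satisfies
\begin{equation}\label{gradient}
 \Re\bigl(W'(z)y-\Gamma(z)\cdot y\bigr)=0,\qquad
 |W'(z)y-\Gamma(z)\cdot y|\le C\av{\mathbf 1_{|z|>\delta}}^{1/2}\|y\|
\end{equation}
for $y,z\in V_\C$. Let $\Pi$ be the nearest-point projection onto
$\Tube$. It is 1-Lipschitz and leaves real parts unchanged.

We look for a bounded continuous function $h_\tau(\omega)\in V_\C$ of the
time $\tau$ and the path $\omega$, depending only on the path up to time
$\tau$, such that
\[
 X(\omega)=\omega_1+\int_0^1h_\tau(\omega)\,d\tau,\qquad
 Y_\tau(\omega)=\E\,\Gamma\bigl(X(\omega\oplus_\tau B')\bigr),\qquad
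 h_\tau=\Pi Y_\tau .
\]
Here $\omega\oplus_\tau B'$ follows $\omega$ until time $\tau$ and then
has the increments of an independent copy $B'$ of $B$. Thus $Y_\tau(B)$
is the conditional expectation of $\Gamma(X(B))$ given the path up to
time $\tau$. The map $h\mapsto\Pi Y$ contracts the supremum norm by a
factor $C\delta$, so it has a unique fixed point. If $h$ is 1-Lipschitz
in $\omega$ for the supremum norm, then its image is
$C\delta$-Lipschitz. Iterating from $h=0$, we see that the fixed point
satisfies
\begin{equation}\label{lipschitz}
 \|h_\tau(\omega)-h_\tau(\omega')\|
 \le C\delta\sup_{\tau'}\|\omega_{\tau'}-\omega'_{\tau'}\| .
\end{equation}
Take $X=X(B)$. It lies in $\Tube$ by convexity.

To prove (a), let $D$ be the distance from $B$ to the set of paths
$\omega$ with $X(\omega)\in\mathcal A$, measured in the Cameron--Martin
norm $(t\int\|\dot\omega_\tau\|^2d\tau)^{1/2}$. This norm is at least
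$t^{1/2}$ times the supremum norm. Borell's inequality \cite{Borell}
states that the distance to a set of probability at least $\frac12$
exceeds $y$ with probability at most that of a standard normal variable
exceeding $y$. The decomposition of $X$ follows from \eqref{lipschitz}.
Taking $\mathcal A$ to be the set where $l$ is at most, or at least, a
median of $l(X)$ gives the concentration statement.

Next we prove (b). By uniqueness, the construction commutes with
translations of $\Omega$. So $\E X$ and $\E\,\Gamma(X)$ are constant
functions, and the second has the value $\E\,\gamma(X(x))$. Their real
parts agree, because $\Re h_\tau=\Re Y_\tau$. Furthermore,
\[
 \E\|X\|\le\rho^{1/2}+\E\|\Gamma(X)\|\le\rho^{1/2}+C\delta\,\E\|X\|,
\]
so both constants are $O(\rho^{1/2})$. Evaluation at $x$ is
$M^{1/2}$-Lipschitz, so (a) gives $\E\exp(c|X(x)|^2/\rho)\le C$, and the
same bound holds for $\Gamma(X)$. Since $L^3/\sigma^2=L^{19}=o(1/\rho)$,
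Markov's inequality shows that $X$ and $\Gamma(X)$ lie in $\K$ except
with negligible probability.

To prove (c), define
\[
 \Xi=t\Bigl(W(X)-\int_0^1h_\tau\cdot dB_\tau
 -\tfrac12\int_0^1h_\tau\cdot h_\tau\,d\tau\Bigr),\qquad
 \mu(\zeta)=\E\,\Xi .
\]
For $w\in\C$ put $h^{(w)}=\Re h+w\Im h$, and consider
\[
 \E\Bigl[F\Bigl(B_1+\int h^{(w)}d\tau\Bigr)
 \exp\Bigl(-t\int h^{(w)}\cdot dB-\frac t2\int h^{(w)}\cdot h^{(w)}d\tau\Bigr)\Bigr].
\]
Since $h$ is bounded, the growth condition and H\"older's inequality show
that this is an entire function of $w$. For real $w$ it equals
$\E F(B_1)$, by Girsanov's theorem. Putting $w=i$ gives
$\E F(B_1)=\E[F(X)e^{\Xi-tW(X)}]$. It remains to show that $\Re\Xi$ is
almost surely constant and that $\Theta=\Im(\Xi-\E\,\Xi)$ has negligible
variance.

Let $p_\tau$ be a bounded simple adapted process in $V$, and let
$\varepsilon$ be a small real number. In the rest of this proof,
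constants implied by $O(\cdot)$ may depend on everything except
$\varepsilon$. A superscript $\varepsilon$ means that $B$ is replaced by
$B+\varepsilon\int_0^\cdot p_\tau\,d\tau$. Put
$\Delta_\tau=\varepsilon p_\tau+h_\tau^\varepsilon-h_\tau$, so that
$X^\varepsilon-X=\int\Delta_\tau\,d\tau$. By \eqref{lipschitz},
$\int\|\Delta_\tau\|^2d\tau\le4\varepsilon^2\int\|p_\tau\|^2d\tau$ and
\[
 (\Xi^\varepsilon-\Xi)/t
 =\int\bigl(W'(X)\Delta_\tau-h_\tau\cdot\Delta_\tau\bigr)d\tau
 -\int(h_\tau^\varepsilon-h_\tau)\cdot dB_\tau+O(\varepsilon^2).
\]
In particular, $\Xi^\varepsilon-\Xi$ is $O(\varepsilon)$ in mean square.
Girsanov's theorem gives
\[
 \E\,\Xi=\E\Bigl[\Xi^\varepsilon\exp\Bigl(-t\varepsilon\!\int p\cdot dB
 -\frac{t\varepsilon^2}2\!\int\|p\|^2d\tau\Bigr)\Bigr]
 =\E\,\Xi^\varepsilon-t\varepsilon\,\E\Bigl[\Xi\!\int p\cdot dB\Bigr]
 +O(\varepsilon^2).
\]
As $\Delta_\tau$ is adapted, we have
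$\E[\Gamma(X)\cdot\Delta_\tau]=\E[Y_\tau\cdot\Delta_\tau]$. Therefore
\begin{multline}\label{variation}
 \varepsilon\,\E\Bigl[\Xi\int p\cdot dB\Bigr]
 =\E\int\bigl(W'(X)\Delta_\tau-\Gamma(X)\cdot\Delta_\tau\bigr)d\tau\\
 +\E\int(Y_\tau-h_\tau)\cdot\Delta_\tau\,d\tau+O(\varepsilon^2).
\end{multline}
The first integrand has real part zero, by \eqref{gradient}. Since
$Y_\tau-h_\tau$ is purely imaginary, the second has real part
$-\Im(Y_\tau-h_\tau)\cdot\Im(h_\tau^\varepsilon-h_\tau)$. This is
nonnegative, because $h_\tau$ is the point of the convex set $\Tube$
nearest to $Y_\tau$ and $h_\tau^\varepsilon\in\Tube$. Letting
$\varepsilon\to0$ from both sides gives $\E[\Re\Xi\int p\cdot dB]=0$. By
It\^o's representation theorem, the integrals $\int p\cdot dB$ are dense
among the real square-integrable variables of mean zero. Hence $\Re\Xi$
is constant.

Finally, $\|Y_\tau-h_\tau\|$ is the distance from $Y_\tau$ to $\Tube$. By
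Jensen's inequality, its mean square is at most
$C\Pr(\Gamma(X)\notin\K)$, which is negligible. So is
$\E\av{\mathbf 1_{|X|>\delta}}$, by (b). Now \eqref{gradient},
\eqref{variation} and the Cauchy--Schwarz inequality give
\[
 \Bigl|\E\Bigl[\Xi\int p\cdot dB\Bigr]\Bigr|^2
 \le\negl\,\E\int\|p\|^2d\tau
 =\negl\,t\,\E\Bigl(\int p\cdot dB\Bigr)^2 .
\]
By density again, $\E\,\Theta^2$ is negligible.
\end{proof}

\section{The integral off the principal sheet}\label{s:off}

In this section $\zeta=1$. Consider a sheet of height $\eta$, with chosen
point $(f,r)$. By \eqref{phi2}, \eqref{chi} and Lemma~\ref{sparsify}, the
function $F(z)=H(z)e^{tz\cdot z/2}$ satisfies the growth condition in
Lemma~\ref{contour}(c). Hence
\begin{equation}\label{sheetformula}
 (t/2\pi)^{M/2}\int_VH=e^{\mu(1)}\,\E\bigl[\Phi(X)e^{i\Theta}\bigr],
 \qquad\text{where }\Phi(z)=H(z)\,e^{tz\cdot z/2-tW(z)}.
\end{equation}
Let $\phi\in[-\pi,\pi]^\Omega$ be a lift of $f$, and define
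\[
 l(z)=\av{\phi\,\Re(\gamma(z)-z)},\qquad
 \K_R=\{z\in\K:|z(x)|\le\sigma\text{ for all }x\in R\}.
\]
By Lemma~\ref{contour}(b), $\Pr(X\notin\K_R)$ is negligible.

\begin{lemma}\label{pointwise}
There is an absolute constant $c_*>0$ such that the following holds on
every sheet. If $z=z_0+y_1+iy_2\in\Tube$, where $z_0\in\K_R$ and
$y_1,y_2\in V$, then
\[
 t^{-1}\log|\Phi(z)|\le l(z_0)-c_*\eta+(\tfrac12-c_*)\|y_1\|^2
 +C\|y_2\|^2+\negl .
\]
\end{lemma}

\begin{proof}
We first work at a single point $x\in\Omega$, which we omit from the
notation. Put $m=|\phi|+|y_1+iy_2|$. We claim that, if $|z_0|\le\sigma$
and $|\Im z|\le\sigma$, then
\begin{multline}\label{site}
 A^{-1}\log|\varphi(\phi+z)|+\Re\bigl(\tfrac12z^2-u^*(z)\bigr)\\
 \le\phi\,\Re(\gamma(z_0)-z_0)+\tfrac12y_1^2-c\,d(\phi+y_1)^2+C\delta m^2 .
\end{multline}
If $m\le\delta/2$, then $z_0$, $z$ and $\phi+z$ all lie in the disc of
radius $\delta$. The left side is then
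\begin{multline*}
 \Re\bigl(\tfrac12z^2-\tfrac12(\phi+z)^2+u(\phi+z)-u(z)\bigr)\\
 =\tfrac12y_1^2-\tfrac12(\phi+y_1)^2+\phi\,\Re(u'(z_0)-z_0)+O(\delta m^2).
\end{multline*}
If $m>\delta/2$, then \eqref{phi2} gives
$A^{-1}\log|\varphi(\phi+z)|\le-c\,d(\phi+y_1)^2+C\sigma m$. Also
$\Re z^2\le y_1^2+3\sigma m$, while $u^*(z)$ and
$\phi\,(\gamma(z_0)-z_0)$ are both $O(\sigma m)$. Since
$\sigma m\le2\delta m^2$, the claim follows.

At the remaining points, use the second bound in \eqref{phi2} and the
inequality $\Re z^2\le(1+\delta)y_1^2+2\delta^{-1}|z_0|^2$. These give
\eqref{site} with the extra term
$C\delta^{-1}(e^{2|z_0|}+e^{2|\Im z|})$. As $z_0$ and $\Im z$ belong to
$\K$, it follows from \eqref{inK} and the Cauchy--Schwarz inequality that
the extra terms make a negligible contribution to the average over
$\Omega$.

Next consider a point of $R$, and put $\xi=r+y_1$ there. We have
\begin{equation}\label{cutoff}
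 (s/t)\log|\chi(r+z)|\le-\tfrac12(|\xi|-4)_+^2+2\sigma^2\xi^2+2y_2^2+\negl .
\end{equation}
If $|\xi|+|y_2|\ge1$, this follows from the first bound in \eqref{chi},
since $\frac12(\Im z)^2\le\sigma^2+y_2^2$. Otherwise $|r+z|\le1.1$, and
the second bound gives $|1-\chi(r+z)|\le e^{-t/s}$.

Let $\mathcal E'=\mathcal E(f+y_1,\xi)$. By the definition of height,
$\mathcal E'\ge\eta$. Averaging \eqref{site} over $\Omega$ and
\eqref{cutoff} over $R$, we find that $t^{-1}\log|\Phi(z)|$ is at most
\begin{multline*}
 l(z_0)+\tfrac12\|y_1\|^2
 -\Bigl(c\|d(f+y_1)\|^2+\frac1{2s}\sum_R(|\xi|-4)_+^2\Bigr)\\
 +C\delta\bigl(\|\phi\|^2+\|y_1\|^2+\mathcal E'\bigr)+C\|y_2\|^2+\negl .
\end{multline*}
Every real number $a$ satisfies $a^2\le C\bigl((|a|-4)_+^2+d(a)^2\bigr)$,
and $\xi\equiv(f+y_1)_R$. So Lemma~\ref{sparsify} shows that the
expression in large parentheses is at least $c\,\mathcal E'$. Finally,
$\|\phi\|^2\le\eta\le\mathcal E'$ and
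$\|y_1\|^2\le2|\xi-r|^2/s\le8\mathcal E'$. The lemma follows because
$\delta\to0$.
\end{proof}

\begin{lemma}\label{off}
The sum of\/ $\E|\Phi(X)|$ over all non-principal sheets is negligible.
\end{lemma}

\begin{proof}
Take a sheet of height $\eta>1/(3s)$. The function $l$ is
$C\eta^{1/2}$-Lipschitz. By Lemma~\ref{contour}(a,b), $l(X)$ has mean
zero and variance $O(\eta/t)=o(\eta^2)$. Thus $X$ lies in
$\mathcal A=\{z\in\K_R:l(z)\le c_*\eta/2\}$ with probability at least
$\frac12$. Lemmas~\ref{contour}(a) and~\ref{pointwise} give
\[
 |\Phi(X)|\le2\exp\bigl(-\tfrac12c_*t\eta+\tfrac12(1-c_*)D^2\bigr),
\]
and so $\E|\Phi(X)|\le Ce^{-c_*t\eta/2}$. Group the sheets according to
the integer $j\ge1$ for which $2^{j-1}<3s\eta\le2^j$. By
Lemma~\ref{sheets}, the total is at most
$\sum_{j\ge1}\exp\bigl(2^j(CL-ct/s)\bigr)$, which is negligible.
\end{proof}

\section{The integral on the principal sheet}\label{s:on}

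\begin{lemma}\label{on}
On the principal sheet, $\E[\Phi(X)e^{i\Theta}]=1+\negl$.
\end{lemma}

\begin{proof}
Here $f$, $r$, $l$ and $\eta$ all vanish, and
\[
 \Phi(z)=\prod_{x\in\Omega}\varphi(z(x))\,e^{A(z(x)^2/2-u^*(z(x)))}
 \prod_{x\in R}\chi(z(x)).
\]
Let $z\in\K_R$. The second product is $1+\negl$ by \eqref{chi}. In the
first product, the factors with $|z(x)|\le\delta$ equal 1. By
\eqref{phi1}, the product of the others differs from 1 by at most
$\exp\bigl(Ct\av{e^{2|z|}\mathbf 1_{|z|>\delta}}\bigr)-1$, which is
negligible by \eqref{inK}. So $\Phi=1+\negl$ on $\K_R$.

Taking $\mathcal A=\K_R$ in Lemma~\ref{contour}(a), we obtain
$|\Phi(X)|\le2\exp(\frac12(1-c_*)D^2)$ from Lemma~\ref{pointwise}. By
H\"older's inequality, the event $X\notin\K_R$ makes a negligible
contribution. Since $\E\,\Theta^2$ is negligible, the proof is complete.
\end{proof}

It remains to evaluate $\mu(1)$, and for this we let $\zeta$ vary.

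\begin{lemma}\label{value}
For $1\le J\le L$,
\[
 e^{\mu(1)}=(1+\negl)\exp\Bigl(\,\sum_{j<J}c_jt^{-j}
 +O\bigl(M(CJ\rho)^J\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $K=\lceil L^3\rceil$, and define the entire functions
\[
 \hat u(z)=\sum_{p=3}^Ku_pz^p,\qquad
 \tilde u(z)=\hat u(z)\,\chi_{2\delta,\sigma^{-2}}(z).
\]
We have $|\hat u(z)|\le C|z|^3e^{K|z|}\le C\delta^3e^{2|z|/\delta}$. So
\eqref{chi} gives $|\tilde u(a+ib)|\le C\delta^3e^{b^2/\sigma^2}$ for all
real $a,b$. For $|z|\le\delta/2$ it gives
$|1-\chi_{2\delta,\sigma^{-2}}(z)|\le e^{-L^8}$, so $\tilde u-u^*$ is
negligible on that disc.

The function $Z(\zeta)=\E\exp\bigl(\zeta t\av{\tilde u(B_1)}\bigr)$ is
entire. For $|\zeta|\le3$ we have $|Z(\zeta)|\le e^t$, and
Lemma~\ref{contour}(c) gives
\[
 Z(\zeta)=e^{\mu(\zeta)}\,
 \E\exp\bigl(i\Theta+\zeta t\av{\tilde u(X)-u^*(X)}\bigr).
\]
Write $X=z_0+y$ as in Lemma~\ref{contour}(a), with $\mathcal A=\K$. At a
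point where $|z_0|\le\sigma$ and $|\Im X|\le\sigma$, either
$|X|\le\delta/2$ or $|y|\ge\delta/3$. In both cases
$|\tilde u(X)-u^*(X)|\le\negl+C\delta|y|^2$ there. The other points make
a negligible contribution to the average, by \eqref{inK} and the
Cauchy--Schwarz inequality. Hence
$t\,|\av{\tilde u(X)-u^*(X)}|\le\negl+C\delta D^2$. Since $D=0$ except
with negligible probability, we obtain
\begin{equation}\label{Z}
 Z(\zeta)=e^{\mu(\zeta)}(1+\negl)\qquad(|\zeta|\le3).
\end{equation}

In particular, $Z$ has no zero in this disc. There we can write
$\log Z(\zeta)=\sum_{m\ge1}\kappa_m\zeta^m/m!$, where the $\kappa_m$ are
the cumulants of $t\av{\tilde u(B_1)}$. As $\Re\log Z\le t$, the
Borel--Carath\'eodory inequality gives $|\kappa_m|/m!\le2t\,3^{-m}$.
Thus $\log Z(1)=\sum_{m\le K}\kappa_m/m!+\negl$.

We next replace $\tilde u$ by $\hat u$. Each $B_1(x)$ is normal with mean
0 and variance $\rho$. So the moment norms of order $2K$ of
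$\hat u(B_1(x))$ and of $1-\chi_{2\delta,\sigma^{-2}}(B_1(x))$ are at
most $C$ and $2e^{-L^8}$, respectively. Therefore $t\av{\tilde u(B_1)}$
and $t\av{\hat u(B_1)}$ have moment norms of order $K$ at most $Ct$, and
their difference has norm at most $Cte^{-L^8}$. Writing cumulants in
terms of moments, we see that their cumulants of order at most $K$ differ
by at most $(Kt)^{CK}e^{-L^8}$. This is negligible.

The covariance of $B_1(x)$ and $B_1(x')$ is
$t^{-1}\sum_{S\in\I_k}x_Sx'_S$. By Wick's formula and the orthogonality
of characters, the $m$-th cumulant of $t\av{\hat u(B_1)}$ is
\[
 \sum_{3\le p_1,\dots,p_m\le K}u_{p_1}\cdots u_{p_m}
 \sum_{\mathcal P}t^{-j}f(\mathcal P),
\]
where $\mathcal P$ runs over the connected pairings and $m+j$ is the
number of edges. The sets on the $j+1$ edges outside a spanning tree
determine all the others, so $f(\mathcal P)\le M^{j+1}$. For a given $j$
we have $m\le2j$, there are at most $4^j$ sequences $(p_i)$, and each has
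at most $(6j)^{m+j}$ pairings. Since $(6j)^m/m!\le e^{6j}$,
\begin{equation}\label{cjbound}
 \text{the terms of \eqref{cj} have total absolute value at most }
 (Cj)^jM^{j+1}.
\end{equation}
The sum over $m\le K$ contains every term of $c_jt^{-j}$ for $j<J$. Its
other terms have $J\le j\le K^2$. They total at most
$\sum_{j=J}^{K^2}M(Cj\rho)^j$, which is $O(M(CJ\rho)^J)$ because
$K^2\rho=o(1)$. Now apply \eqref{Z} with $\zeta=1$.
\end{proof}

\section{Proofs of the main theorem and the corollaries}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Equations \eqref{unfold} and \eqref{sheetformula}, together with
Lemmas~\ref{off} and~\ref{on}, show that
\[
 (t/2\pi)^{M/2}\int_\T G=e^{\mu(1)}(1+\negl).
\]
The result follows from Lemmas~\ref{integral} and~\ref{value}. The
negligible error is absorbed, since $\rho^J\ge e^{-L^2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{resilient}]
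Hoeffding's inequality gives $M\le2^nn^{-20}$. As $\log M\le n\log2$,
condition \eqref{hyp} holds whenever $\frac14\le\lambda\le\frac34$. For
these $\lambda$ and $J=\lceil n/2\rceil$, the error term in
\eqref{answer} is $o(1)$. Put $\lambda=\frac12$, and estimate the sum
using \eqref{c1} and \eqref{cjbound}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{all}]
Write $\lambda=\frac12+y$ and $\Sigma(y)=\sum_{j<n/2}c_jt^{-j}$. Changing
the sign of $y$ multiplies $u_p$ by $(-1)^p$, so $\Sigma$ is even. For
complex $y$ with $|y|\le\frac13$, the $u_p$ are holomorphic in $y$ and
$|u_p|\le C^p$. Since $\sum_ip_i\le6j$ in \eqref{cj}, the bound
\eqref{cjbound} remains valid there, and $\Sigma(y)=O(M)$. Hence
$\Sigma(y)-\Sigma(0)=O(My^2)$ for $|y|\le\frac14$. For real $y$ in this
range, Theorem~\ref{main} gives, uniformly,
\[
 N(n,k,q)=N^*(n,k)\exp\bigl(-2^nI(y)+O(My^2)+o(1)\bigr),
\]
where $I(y)=\lambda\log(2\lambda)+(1-\lambda)\log(2-2\lambda)$. We have
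$2y^2\le I(y)=2y^2+O(y^4)$ and $M=o(2^n)$. Successive values of $y$
differ by $2^{k-n}=o(2^{-n/2})$. So the sum over $|y|\le\frac14$ is
asymptotic to
\[
 N^*(n,k)\,2^{n-k}\int_{-\infty}^\infty e^{-2^{n+1}y^2}dy
 =2^{-k}(2^{n-1}\pi)^{1/2}N^*(n,k).
\]
At most $2^{2^n+1}e^{-2^n/8}$ boolean functions have $|y|>\frac14$. This
is $o(N^*(n,k))$, since $N^*(n,k)=2^{2^n}e^{O(nM)}$ and $nM=o(2^n)$. The
last assertion now follows from Corollary~\ref{resilient}.
\end{proof}

\section{The threshold for the logarithm}\label{s:threshold}

Since $1\le N^*(n,k)\le N(n,k)$, Theorem~\ref{threshold} requires only a
lower bound on $N^*(n,k)$ and an upper bound on $N(n,k)$. The lower bound
uses the concatenation construction of Camion, Carlet, Charpin and
Sendrier \cite{CCCS}.

\begin{proof}[Proof of Theorem~\ref{threshold}]
First suppose that $\theta>\frac12$. Regard $N^*(m,j)$ as the number of
functions $g:\{\pm1\}^m\to\{\pm1\}$ whose Fourier coefficients
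$\hat g(S)=\av{gx_S}$ vanish for $|S|\le j$. In particular,
$N^*(m,-1)=2^{2^m}$. Let $g$ and $g'$ be counted by $N^*(m,j-1)$ and have
the same coefficients of degree $j$. Then the function equal to $g$ for
$x_{m+1}=1$ and to $-g'$ for $x_{m+1}=-1$ is counted by $N^*(m+1,j)$. By
the Cauchy--Schwarz inequality,
\begin{equation}\label{recursion}
 N^*(m+1,j)\ge N^*(m,j-1)^2/P(m,j),
\end{equation}
where $P(m,j)$ is the number of vectors $(\hat g(S))_{|S|=j}$ that occur.

For $|S|=j$, the number $2^{m-j}\hat g(S)$ is the sum of $g$ over a
subcube, so it is an integer. Put $b=\binom mj$. By Parseval's identity,
the absolute values of these $b$ integers have sum at most
$b^{1/2}2^{m-j}$. Hence $P(m,j)\le\bigl(2e(1+2^{m-j}b^{-1/2})\bigr)^b$.

We use this for $(m,j)=(n-i,k+1-i)$, where $1\le i\le k+1$. Put
$y=m/2-j=n/2-k-1+i/2$. By Stirling's formula,
\[
 4^{-y}/(m+1)\le2^{-m}b\le Cn^{-1/2}e^{-2y^2/n},
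\]
so $2^{-m}\log_2P(m,j)\le Cn^{-1/2}y\,e^{-2y^2/n}$. Iterating
\eqref{recursion} gives
\[
 1-2^{-n}\log_2N^*(n,k)\le Cn^{-1/2}\sum_yy\,e^{-2y^2/n}
 =O\bigl(n^{1/2-2\theta^2}\bigr)=o(1).
\]

Now suppose that $\theta<\frac12$. As $N(n,k)$ is non-increasing in $k$,
we may assume that $\theta>0$. Give $\Lambda=\Z^\Omega\cap V^\perp$ the
usual Euclidean norm, and define $\alpha$ by
$\log_2\alpha=n2^{-n-1}\binom{n-1}k$. We claim that $\Lambda$ has no
nonzero $\alpha$-dense sublattice.

Otherwise, the sum of all such sublattices is $\alpha$-dense and
translation-invariant. It has finite index in $Z_\J$ for some nonempty
$\J$ disjoint from $\I_k$. By Lemma~\ref{downset}, its determinant is at
least $\prod_{U\in\U}2^{n/2-|U|}$, where $\U\subseteq\I_{n-k-1}$ is
closed under taking subsets. The proportion of $i$-sets that lie in $\U$
is non-increasing in $i$. So the mean of $n/2-|U|$ over $\U$ is at least
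its mean over $\I_{n-k-1}$, which is
$\frac n2\binom{n-1}k/(2^n-M)>\log_2\alpha$. This contradicts density and
proves the claim.

Two functions counted by $N(n,k,q)$ differ by a vector of $\Lambda$ of
squared length at most $2^n$. Applying \eqref{RM} and summing over $q$
gives
\[
 \log N(n,k)\le Cn+Cn^2\,2^n\alpha^{-2}.
\]
This is $o(2^n)$, since $\log\alpha=n^{1/2-2\theta^2+o(1)}$ by
\eqref{identity}.
\end{proof}

\section{More on the case $k=2$}\label{s:k2}

Let $H_{m,t}$ be the number of $m\times t$ \emph{partial Hadamard
matrices}, which are the matrices over $\pm1$ with pairwise orthogonal
rows. De Launey and Levin \cite{DL} estimated $H_{m,t}$ by Fourier
analysis. Davis \cite{Davis} proved that their asymptotic formula holds
when $t/m^3\to\infty$, identified the first correction, and left the
range below $m^3$ open.

\begin{theorem}
Fix $\varepsilon>0$. If $m\to\infty$ and $t\ge m^{2+\varepsilon}$ is a
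multiple of\/ $4$, then
\[
 H_{m,t}\sim2^{mt+(m-1)^2}(2\pi t)^{-m(m-1)/4}
 \exp\biggl(-\frac1{2t}\binom m3\biggr).
\]
\end{theorem}

\begin{proof}
By the result of Davis, we may assume that $t\le m^4$. Put $n=m-1$, $k=2$
and $\lambda=2^{-n}t$, so that $M=\binom m2+1$ and $Q=(m-1)^2$. After the
first row is normalised, the columns form a sequence of $t$ points of
$\Omega$ whose multiplicity function $g$ satisfies $g-\lambda\perp V$. We
therefore repeat the proof of Lemma~\ref{integral} with Poisson variables
of mean $\lambda$. Now $A=\lambda$ and
$\varphi(z)=\exp(\lambda(e^{iz}-1-iz))$, and we obtain
\begin{equation}\label{poisson}
 H_{m,t}=2^{mt+Q}\;t!\,e^tt^{-t}\,(2\pi)^{-M}\int_\T G .
\end{equation}
This $\varphi$ also satisfies \eqref{phi1} and \eqref{phi2}, and its
modulus has period $2\pi$. Sections~\ref{s:lattices}--\ref{s:on}
therefore apply unchanged, with $u_p=i^p/p!$. For a fixed
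$J>2/\varepsilon+1$, they give
\[
 H_{m,t}\sim2^{mt+Q}(2\pi t)^{-(M-1)/2}\exp\Bigl(\,\sum_{j<J}c_jt^{-j}\Bigr).
\]
Here $c_1=-T/12=-\frac12\binom m3+O(m^2)$, by the first expression in
\eqref{c1}. It remains to show that $c_j=O(m^{j+2})$ for each fixed $j$.

Hold $m$ fixed and let $t\to\infty$. Laplace's method applied to
\eqref{poisson} shows that the coefficient of $t^{-j}$ in the asymptotic
expansion of $\log H_{m,t}$ is $c_j$ plus a coefficient of Stirling's
series. We compute it a second way. The number $2^{-mt}H_{m,t}$ is the
mean of $\bigl(\E\exp(i\sum_{a<b}\theta_{ab}y_ay_b)\bigr)^t$ over all
angles $\theta_{ab}$, where the $y_a$ are independent random signs. The
points of maximum modulus contribute equally \cite{DL}. So Laplace's
method expresses the same coefficient as a sum over the connected
pairings in \eqref{cj}, with edges now labelled by 2-subsets of
$\{1,\dots,m\}$. Each vertex is weighted by a constant times the joint
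cumulant of the products $y_ay_b$ given by its labels.

Such a cumulant is bounded in terms of $j$. By independence and sign
symmetry, it vanishes unless the labels form a connected multigraph with
even degrees. An Euler circuit of this multigraph turns the vertex into a
polygon with labelled corners. The pairing glues these polygons into a
connected closed surface with $j$ more edges than faces. By Euler's
formula, the surface has at most $j+2$ vertices. So each contributing
labelling uses at most $j+2$ elements of $\{1,\dots,m\}$, as required.
\end{proof}

\section{Final remarks}

We have not optimised the exponent in \eqref{hyp}. By
Remark~\ref{sharp}, its best value is between $\frac12$ and 20.
Correspondingly, for $k=\lfloor n/2-\theta\sqrt{n\log n}\rfloor$ with
$\frac12<\theta<\sqrt{10}$, we have found the asymptotic value of
$\log N(n,k)$ but not that of $N(n,k)$.

The example in Remark~\ref{sharp} has $k$ close to $n/2$. It does not
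rule out an asymptotic formula for weights well below $M$ when $k$ is
small. For $k=2$ those weights include the case of square Hadamard
matrices. Our method does not reach them, because the sample in
Lemma~\ref{sparsify} must have at least $M$ points and must also be much
smaller than $t$.

\begin{thebibliography}{99}

\bibitem{BKMT}
A.~Basu, P.\,K.~Kothari, R.~Meka and S.~Tudose,
Optimal sparsifiers for abelian Cayley graphs, arXiv:2607.08261 (2026).

\bibitem{Borell}
C.~Borell, The Brunn--Minkowski inequality in Gauss space,
{\it Invent. Math.}, {\bf 30} (1975) 207--216.

\bibitem{BD}
M.~Bou\'e and P.~Dupuis, A variational representation for certain
functionals of Brownian motion,
{\it Ann. Probab.}, {\bf 26} (1998) 1641--1659.

\bibitem{CCCS}
P.~Camion, C.~Carlet, P.~Charpin and N.~Sendrier,
On correlation-immune functions, CRYPTO '91,
{\it Lecture Notes in Comput. Sci.}, {\bf 576} (1992) 86--100.

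\bibitem{CGGMR}
E.\,R.~Canfield, Z.~Gao, C.~Greenhill, B.\,D.~McKay and R.\,W.~Robinson,
Asymptotic enumeration of correlation-immune boolean functions,
{\it Cryptogr. Commun.}, {\bf 2} (2010) 111--126; arXiv:0909.3321.

\bibitem{Davis}
D.~Davis, Counting partial Hadamard matrices in the cubic regime,
arXiv:2603.30013 (2026).

\bibitem{DL}
W.~de~Launey and D.\,A.~Levin, A Fourier-analytic approach to counting
partial Hadamard matrices,
{\it Cryptogr. Commun.}, {\bf 2} (2010) 307--334.

\bibitem{Denisov}
O.\,V.~Denisov, An asymptotic formula for the number of
correlation-immune Boolean functions of order $k$,
{\it Discrete Math. Appl.}, {\bf 2} (1992) 407--426.

\bibitem{Follmer}
H.~F\"ollmer, An entropy approach to the time reversal of diffusion
processes, {\it Lecture Notes in Control and Inform. Sci.},
{\bf 69} (1985) 156--163.

\bibitem{Grayson}
D.\,R.~Grayson, Reduction theory using semistability,
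{\it Comment. Math. Helv.}, {\bf 59} (1984) 600--634.

\bibitem{Harper}
L.\,H.~Harper, Optimal assignments of numbers to vertices,
{\it J. Soc. Indust. Appl. Math.}, {\bf 12} (1964) 131--135.

\bibitem{IMZ}
M.~Isaev, B.\,D.~McKay and R.-R.~Zhang, Cumulant expansion for counting
Eulerian orientations, arXiv:2309.15473 (2023).

\bibitem{KK}
A.~Katsevich and A.~Katsevich, High-dimensional Laplace asymptotics up to
the concentration threshold, arXiv:2602.23151 (2026).

\bibitem{KLP}
G.~Kuperberg, S.~Lovett and R.~Peled, Probabilistic existence of regular
combinatorial structures,
{\it Geom. Funct. Anal.}, {\bf 27} (2017) 919--972; arXiv:1302.4295.

\bibitem{Pankov}
K.\,N.~Pankov, Improved asymptotic estimates for the numbers of
correlation-immune and $k$-resilient vectorial Boolean functions,
{\it Discrete Math. Appl.}, {\bf 29} (2019) 195--213.

\bibitem{Potapov}
V.\,N.~Potapov, A lower bound on the number of Boolean functions with
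median correlation immunity, arXiv:1910.02621 (2019).

\bibitem{RS}
O.~Regev and N.~Stephens-Davidowitz, A reverse Minkowski theorem,
{\it Ann. of Math.}, {\bf 199} (2024) 1--49; arXiv:1611.05979.

\bibitem{Tropp}
J.\,A.~Tropp, User-friendly tail bounds for sums of random matrices,
{\it Found. Comput. Math.}, {\bf 12} (2012) 389--434.

\end{thebibliography}
\end{document}
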